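\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
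\newcommand{\tG}{\tilde\Gamma}
\newcommand{\tK}{\tilde K}
\newcommand{\tR}{\tilde R}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\tn}{\tilde{\mathfrak{n}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Weighted Khovanov-Lauda-Rouquier algebras\\ and covering graphs}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
In this paper, we compute the Grothendieck group of Webster's weighted Khovanov-Lauda-Rouquier algebras for every graph, weighting and ground field. It is the positive half of a quantum Borcherds algebra, whose classical limit is obtained from the Lie algebra of a {\bf covering graph} by summing over translations. For a quiver, its specialization embeds in the Hall algebra over each individual finite field.

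We also count the simple modules of all steadied quotients, identify the representation categorified by an arbitrary weighting of a Crawley-Boevey quiver, and show that two weightings which vanish on the same cycles give derived equivalent algebras.
\end{quote}
}

\section{Introduction}

In this paper, we determine what is categorified by the weighted Khovanov-Lauda-Rouquier algebras $W^\vt_\nu$ of Webster \cite{wKLR}. These are attached to a graph $\Gamma$ with vertex set $I$ and a real weight $\vt_e$ on each oriented edge. If $\vt=0$ and there are no loops, they are Morita equivalent to the usual KLR algebras \cite{KL,Rou}, and their Grothendieck group $K^\vt$ is the positive half of the quantum group of $\Gamma$.

For other weightings, the two main theorems of \cite{wKLR} give partial answers. The first identifies two families of examples: tensor product weightings of a Crawley-Boevey quiver, and weightings of a cycle, where the answer depends on whether the total weight vanishes. The second realizes $W^\vt_\nu$ as an Ext algebra when $\Gamma$ is a quiver, and deduces a bialgebra map from $K^\vt$ to the Hall algebra over a finite field. These maps are jointly injective as the field runs through all its finite extensions \cite[4.20]{wKLR}. The two families have since been studied closely \cite{Knot,WebRou,WebO,MT}, but as far as we know, even the rank of $K^\vt$ has not been found in general.

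Our answer uses the {\bf covering graph} $\tG$. Its vertex set is $I\times\R$, and for each edge $e\colon i\to j$ and each $a\in\R$, it has an edge $(i,a+\vt_e)\to(j,a)$. Let $\tg$ be its Kac-Moody algebra, with positive part $\tn$. (If $\Gamma$ has loops of weight $0$, then $\tg$ is the Borcherds algebra of Definition \ref{def:tg}.) The translations $\tau_a$ of $\R$ act on $\tn$, and the coinvariants form a Lie algebra:
\begin{equation}\label{eq:bracket}
\fn^\vt=\tn/\langle\tau_au-u\rangle,\qquad [\bar u,\bar u']=\sum_{a\in\R}\overline{[u,\tau_au']}.
\end{equation}
Only finitely many terms of the sum are non-zero. This Lie algebra is graded by $\Z[I]$, and $m_\al=\dim\fn^\vt_\al$ is the sum of the multiplicities of the roots of $\tg$ lying over $\al$, taken up to translation.

\begin{itheorem}\label{A}
Let $\Gamma$ be any finite graph with symmetrizable multiplicities, $\vt$ any weighting, and $\Bbbk$ any field.
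\begin{enumerate}
\item At $q=1$, the Hopf algebra $K^\vt$ is the enveloping algebra $U(\fn^\vt)$. In particular, the number of graded simple $W^\vt_\nu$-modules up to shift is the coefficient of $z^\nu$ in $\prod_\al(1-z^\al)^{-m_\al}$.
\item The Lie algebra $\fn^\vt$ is the positive part of a Borcherds algebra $\fg^\vt$, and $K^\vt\otimes\Q(q)\cong U_q^+(\fg^\vt)$ as twisted bialgebras.
\item If $\Gamma$ is a quiver and $\operatorname{char}\Bbbk=0$, then for each finite field, Webster's map embeds the corresponding specialization of $K^\vt$ in the Hall algebra.
\end{enumerate}
\end{itheorem}

For an $n$-cycle of non-zero total weight, $\tG$ is a union of infinite paths, and $\fn^\vt$ is the positive part of $\widehat{\mathfrak{gl}}_n$. For the Kronecker quiver with three edges and generic weights, $\tG$ is a union of hexagonal lattices. Counting paths with one, two and three edges gives $m_{(1,1)}=m_{(2,1)}=m_{(1,2)}=3$ and $m_{(2,2)}=12$. Thus $W^\vt_{(2,2)}$ has $28$ simple modules, where the KLR algebra has $6$.

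The same graph describes the steadied quotients. The second part of the next theorem includes the tensor products and Fock spaces which arise from the two families above.

\begin{itheorem}\label{B}
For any charge $c$, the number of simple modules of the steadied quotient $W^\vt_\nu(c)$ is the coefficient of $z^\nu$ in $\prod(1-z^\al)^{-m_\al}$, the product being over all $\al$ with $\arg c(\al)=\arg c(\nu)$.

Suppose $\Gamma$ has no loops, with Kac-Moody algebra $\fg$, and let $\vt$ be any weighting of a Crawley-Boevey quiver $\Gamma_\la$. At $q=1$, the $\fg$-module categorified by the reduced steadied quotients is the restriction of the irreducible $\tg$-module $V(\tilde\la)$, where $\tilde\la=\sum\omega_{i,-\vt_e}$ is summed over the new edges $e\colon0\to i$.
\end{itheorem}

The components of $\tG$ depend only on the kernel of $\vt\colon H_1(\Gamma;\Z)\to\R$. This has a categorical counterpart, which extends the dichotomy for cycles to all graphs.

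\begin{itheorem}\label{C}
If $\vt$ and $\vt'$ have the same kernel on $H_1(\Gamma;\Z)$, then derived tensor product with the bimodule $B^{\vt,\vt'}$ of \cite[\S 2.5]{wKLR} is an equivalence $D(W^{\vt'}_\nu)\cong D(W^\vt_\nu)$.

On the other hand, if $\Gamma$ has no loops and $\vt$ is non-zero on $H_1(\Gamma;\Z)$, then for some $\nu$, the algebra $W^\vt_\nu$ has more simple modules than the KLR algebra.
\end{itheorem}

All three theorems rest on one observation: near a non-generic loading, a weighted KLR algebra is an ordinary KLR algebra of $\tG$. We classify simple modules by the point of their support closest to the origin, much as in the Langlands classification. Induction from a non-generic loading is an algebraic analogue of the spiral induction of Lusztig and Yun \cite{LY}.

Several other ingredients are borrowed. The bracket \eqref{eq:bracket} is a standard construction, see \cite{GK}. Lemma \ref{lem:prefix} adapts the semi-cuspidal theory of Tingley and Webster \cite{TW}, which gives the count of Theorem \ref{B} for ordinary KLR algebras. Proposition \ref{prop:borcherds} uses the argument that Sevenhant and Van den Bergh \cite{SVdB} applied to Hall algebras. The resolution in Section \ref{sec:derived} is modeled on those for $p$-adic groups and affine Hecke algebras \cite{SS,OS}.

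Two things are not done here. We give no closed formula for the simple roots of $\fg^\vt$; they are determined recursively by the $m_\al$, and include all tensor product multiplicities (Remark \ref{rem:LR}). Also, we do not prove that Theorem \ref{C} descends to steadied quotients. Such equivalences are known for tensor products and cycles \cite{Knot,WebRou}.

\section{Basic properties}

\subsection{Chambers and galleries}\label{sec:chambers}

We use the data of \cite[\S 2.1]{wKLR}. Each edge $e\colon t(e)\to h(e)$ has multiplicities $c_e,c_{\bar e}>0$, with $d_e:=d_{h(e)}c_e=d_{t(e)}c_{\bar e}$ for positive integers $d_i$. It also carries a polynomial $Q_e(u,v)$ over $\Bbbk$, homogeneous for $\deg u=d_{h(e)}$ and $\deg v=d_{t(e)}$, in which $u^{c_e}$ and $v^{c_{\bar e}}$ occur. We call a loop of weight $0$ a {\bf null loop}; its polynomial is divisible by $u-v$. The lattice $\Z[I]$ has the form
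\[\al_i\cdot\al_j=2d_i\delta_{ij}-\sum_{e\colon i\to j}d_e-\sum_{e\colon j\to i}d_e.\]

Fix $\nu=\al_{i_1}+\dots+\al_{i_n}$, and write $W=W^\vt_\nu$ and $S=\Bbbk[y_1,\dots,y_n]$. Let $\fS$ be the group of permutations of $\{1,\dots,n\}$ preserving the labels $i_k$. We view $x\in\R^n$ as a loading, possibly non-generic, with a point labeled $i_k$ at $x_k$. The {\bf walls} are the hyperplanes
\begin{equation}\label{eq:walls}
x_k=x_l\quad(i_k=i_l),\qquad\qquad x_k-x_l=\vt_e\quad(e\colon i_k\to i_l)
\end{equation}
for $k\ne l$. Those of the first kind are {\bf root walls}. The group $\fS$ acts freely on the {\bf chambers} of this arrangement, and the orbits are the equivalence classes of loadings \cite[2.12]{wKLR}. Thus each chamber gives an idempotent $e_C=e_{wC}$ of $W$.

A gallery $p$ from $C$ to $D$ is a diagram without dots, and gives an element $b_p=b_{wp}\in e_DWe_C$. In the faithful polynomial representation \cite[2.7]{wKLR}, which we may take as the definition of $W$, each chamber has a copy of $S$, and the copies for $C$ and $wC$ are identified by $w$. Crossing a wall acts as follows:
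\begin{itemize}
\item first, if $i_k=i_l$ and $x_k-x_l$ increases through $0$, apply $\partial_{kl}=\frac{1-s_{kl}}{y_k-y_l}$;
\item then multiply by $Q_e(y_l,y_k)$ for each triple $(e,k,l)$ as in \eqref{eq:walls} such that $x_k-x_l$ increases through $\vt_e$.
\end{itemize}
The dot $y_k$ has degree $2d_{i_k}$. The degree of a crossing, in either direction, is the sum of $d_e$ over the triples defining the wall, minus $2d_{i_k}$ if it is a root wall.

Let $\ell(D,C)$ be the number of walls separating $C$ from $D$, and write $b(D,C)$ for the element given by a minimal gallery from $C$ to $D$. We filter $W$ by the length of galleries, giving dots length $0$.

\begin{lemma}\label{lem:basis}\hfill
\begin{enumerate}
\item In $\gr W$, dots slide along strands and $b(D,C)$ does not depend on the gallery. The product $b(D,C')b(C',C)$ is $0$ if some wall separates $C'$ from both $C$ and $D$, and is $b(D,C)$ otherwise.
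\item For any choice of minimal galleries, $\{b(wD,C)\}_{w\in\fS}$ is a left and right $S$-basis of $e_DWe_C$ and of its associated graded.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the basis theorem \cite[2.8]{wKLR} with its proof. Two minimal galleries with the same ends differ by moves around faces of codimension $2$. Such moves bring a non-minimal gallery to one which crosses a wall and returns at once. So (1) reduces to the local relations of \cite[2.4]{wKLR} (for null loops, see also \cite[\S 1.2]{KKP}), in which every correction term is shorter. It follows that the elements in (2) span, compatibly with the filtration. They are independent because they act by distinct permutations times non-zero rational functions, plus terms lower in Bruhat order.
\end{proof}

All modules will be graded, and simple modules are counted up to shift. Since $W$ is finite over the central subalgebra $S^\fS$, it has finitely many simple modules $L$, all finite dimensional. The Grothendieck group $K_\nu$ of projective modules is free over $\Z[q,q^{-1}]$ on their covers $P_L$; here $q$ raises degrees by one. Induction $\circ$ and restriction make $K=K^\vt=\bigoplus K_\nu$ a bialgebra, twisted by the factors $q^{-\mu\cdot\mu'}$ \cite[2.19]{wKLR}. For $v>0$, let $K|_v$ be its base change to $\R$ along $q\mapsto v$.

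Write $[x]=[We_C]$ for $x\in C$. We have
\begin{equation}\label{eq:coproduct}
[x][x']=[x,x'+T]\quad(T\gg0),\qquad \Delta[x]=\sum_{A\subset\{1,\dots,n\}}q^{n_A}[x_A]\otimes[x_{A^c}]
\end{equation}
for some integers $n_A$. The second formula follows from Lemma \ref{lem:basis}(2), using galleries which begin by pulling the strands in $A$ rigidly to the far left.

Reflection of diagrams turns a left module $P$ into a right module $P^*$. The form $(P,P')=\dim_qP^*\otimes_WP'$ on $K$ is symmetric and $\Z[q,q^{-1}]$-bilinear. It satisfies $(uu',u'')=(u\otimes u',\Delta u'')$ and $(We_D,P)=\dim_qe_DP$. Its values have poles only at $0$ and at roots of unity.

\subsection{Loops of weight zero}\label{sec:null}

Let $\vt^+$ be obtained by giving each null loop a weight $\ep>0$ which is small, depending on $\nu$. This replaces some root walls by three parallel walls, and crossing all three acts exactly as crossing the original one. Taking straight segments in Lemma \ref{lem:basis}(2), we see that $W^\vt_\nu=fW^{\vt^+}_\nu f$, where the idempotent $f$ picks out the chambers outside the thin slabs.

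Thus $K^\vt_\nu$ is the span of some of the indecomposable classes in $K^{\vt^+}_\nu$, with the restricted form. The loadings outside the slabs are closed under concatenation and under passing to subsets. So this inclusion respects products and coproducts.

\subsection{Local algebras}

Give the edges of $\tG$ the multiplicities and polynomials of their images. Let $\tR_\be$ be the algebra of $\tG$ with the zero weighting, and $\tK=\bigoplus\tK_\be$ its Grothendieck group. Each $\be$ involves finitely many vertices, so results about finite graphs apply.

If there are no null loops, then $\tG$ has no loops, and $\tR_\be$ is Morita equivalent to an ordinary KLR algebra. In that case we use the theorem of Khovanov and Lauda \cite{KL} (see \cite{KOP} for general $Q_e$). It says that the simple modules are absolutely simple, and that $\tK$ is the integral form of $U_q^+(\tg)$ spanned by products of divided powers, with Lusztig's bilinear form.

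A point $x\in\R^n$ gives a weight $\be(x)=\sum_k\al_{i_k,x_k}$, and this identifies $\R^n/\fS$ with the set of weights of $\tG$ over $\nu$. The {\bf star} of $x$ is the set of chambers whose closure contains $x$. Two of these are $\fS$-conjugate only if they are conjugate under the stabilizer $\fS_x$, since a closed Weyl chamber is a strict fundamental domain. Let $e_x$ be the sum of the distinct idempotents they give. Let $R_x\subset e_xWe_x$ be generated by dots and by galleries in the star.

For a chamber $D$, let $x*D$ be the chamber of the star which lies on the same side as $D$ of every wall through $x$.

\begin{lemma}\label{lem:local}
We have $R_x\cong\tR_{\be(x)}$. For every chamber $D$,
\[e_DWe_x=\bigoplus_{w\in\fS_x\backslash\fS}b(wD,x*wD)\,R_x,\]
and the summand for $w$ is a shift of $e_{x*wD}R_x$.
\end{lemma}

\begin{proof}
The wall of $(e,k,l)$ contains $x$ exactly when $e$ lifts to an edge $(i_k,x_k)\to(i_l,x_l)$. A root wall contains $x$ exactly when these two vertices agree. So the walls through $x$, the group $\fS_x$ and the operators are those which define $\tR_{\be(x)}$.

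Let $C$ be in the star and $u\in\fS_x$. No wall separates $x*uwD=u(x*wD)$ from both $C$ and $uwD$. So in Lemma \ref{lem:basis}(2), we may choose
\[b(uwD,C)=b(wD,x*wD)\,b(u(x*wD),C).\]
As $u$ varies, the second factors form an $S$-basis of $e_{x*wD}R_xe_C$.
\end{proof}

Put $\Ind_xM=We_x\otimes_{R_x}M$. This functor induces a map $\ind\colon\tK_{\be(x)}\to K_\nu$. The lemma gives
\begin{equation}\label{eq:mackey}
e_D\Ind_xM\cong\bigoplus_{w\in\fS_x\backslash\fS}q^{\deg b(wD,x*wD)}\,e_{x*wD}M.
\end{equation}

\subsection{Simple modules}

For any weighted graph, call $\mu$ a {\bf prefix} of a module $M$ of weight $\nu$ if $\Res_{\mu;\nu-\mu}M\neq0$.

\begin{definition}
Let $\theta$ be a real linear function on weights. A non-zero module of weight $\nu$ is {\bf $\theta$-steady} if $\theta(\nu)=0$ and $\theta(\mu)\leq0$ for all its prefixes. An $\tR_\be$-module is {\bf balanced} if it is $\sigma$-steady, where $\sigma(\al_{i,a})=a$.
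\end{definition}

Let $\|C\|$ be the Euclidean distance from the origin to $C$, and put $\|\be(x)\|=\|x\|$. Call a chamber $C$ in the star of $x$ {\bf descending} if $\|C\|<\|x\|$.

\begin{lemma}\label{lem:descend}\hfill
\begin{enumerate}
\item A non-zero $R_x$-module is balanced if and only if it is killed by $e_C$ for all descending $C$.
\item If $\bar D$ contains a point $x'\neq x$ with $\|x'\|\leq\|x\|$, then $x*D$ is descending.
\end{enumerate}
\end{lemma}

\begin{proof}
The chamber $C$ is descending if and only if $\langle x,z\rangle<0$ for some $z$ in its tangent cone at $x$. The closure of this cone is the union of the cones $z_{k_1}\leq\dots\leq z_{k_n}$, over the orderings of the strands which represent $e_C$. We have
\[\langle x,z\rangle=\sigma(\be(x))z_{k_n}-\sum_{j<n}(x_{k_1}+\dots+x_{k_j})(z_{k_{j+1}}-z_{k_j}).\]
This is non-negative on such a cone exactly when $\sigma(\be(x))=0$ and all the partial sums are $\leq0$. This proves (1). For (2), the point $x+\ep(x'-x)$ lies in $\overline{x*D}$ for small $\ep>0$, and has norm less than $\|x\|$.
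\end{proof}

\begin{theorem}\label{th:simples}
If $M$ is a balanced simple $R_x$-module, then $\Ind_xM$ has a unique simple quotient $L(M)$. It satisfies
\begin{equation}\label{eq:lowest}
e_xL(M)\cong M,\qquad e_{x'}L(M)=0\quad\text{if }\|x'\|\leq\|x\|\text{ and }x'\notin\fS x.
\end{equation}
The map $M\mapsto L(M)$ is a bijection from the balanced simple modules of all $\tR_\be$ with $\be$ over $\nu$ to the simple $W^\vt_\nu$-modules.
\end{theorem}

\begin{proof}
Let $D$ be in the star of $x'$, where $\|x'\|\leq\|x\|$. By Lemma \ref{lem:descend}, the term of \eqref{eq:mackey} for $w$ vanishes unless $wx'=x$. Thus $\Ind_xM$ satisfies \eqref{eq:lowest}. Since $M$ is simple and generates $\Ind_xM$, every proper submodule is killed by $e_x$. So there is a unique simple quotient, and it also satisfies \eqref{eq:lowest}. These properties recover $\fS x$ and $M$ from $L(M)$.

Given a simple module $L$, choose $x$ of least norm in the union of the closures of the chambers with $e_CL\neq0$. Then $e_xL$ is balanced, by Lemma \ref{lem:descend}(1). A simple submodule $M$ of it gives a non-zero map $\Ind_xM\to L$, so $L\cong L(M)$.
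\end{proof}

Since $\End L(M)$ embeds in $\End M$, simple $W$-modules are absolutely simple if there are no null loops. By Section \ref{sec:null}, the same is true in general.

Let $N_\be\subset\tK_\be$ be the span of the covers of the simple modules which are not balanced. By the theorem, $N_\be=\tK_\be$ for all but finitely many $\be$ over $\nu$.

\begin{corollary}\label{cor:triangular}
The map $\ind\colon\tK\to K$ is onto. If $U_\be\subset\tK_\be|_v$ is a complement to $N_\be|_v$ for each $\be$, then $\ind\colon\bigoplus U_\be\to K|_v$ is bijective. If there are no null loops, then the classes $[x]$ span $K|_v$ for every $v>0$.
\end{corollary}

\begin{proof}
Let $M$ be a simple $\tR_\be$-module, with $\be=\be(x)$. The multiplicity of $P_L$ in $\Ind_xP_M$ is given by $\Hom(P_M,e_xL)$. Work modulo the covers of the simple modules coming from weights of norm less than $\|\be\|$. By \eqref{eq:lowest}, $\ind[P_M]$ is then $[P_{L(M)}]$ if $M$ is balanced, and $0$ otherwise. This triangularity proves the first two claims. The last follows since $\ind[R_xe_C]=[We_C]$, and quantum factorials do not vanish at $v$.
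\end{proof}

\section{The Grothendieck group}

\subsection{Unsteady projectives}

\begin{lemma}\label{lem:prefix}
If $\theta(\nu)=0$, then the covers of the simple modules which are not $\theta$-steady span $\sum_{\theta(\mu)>0}K_\mu K_{\nu-\mu}$.
\end{lemma}

\begin{proof}
By adjunction, $P_L$ can be a summand of a product of projectives of weights $\mu$ and $\nu-\mu$ only if $\mu$ is a prefix of $L$. This gives one inclusion.

Choose a total order on $\Z[I]$ which is compatible with addition and refines $\theta$. Let $\mu=\mu(L)$ be the largest prefix of a simple module $L$, and let $L'\boxtimes L''$ be a simple submodule of $\Res_{\mu;\nu-\mu}L$. The module $\Res_{\mu;\nu-\mu}(L'\circ L'')$ has the Mackey filtration from the proof of \cite[2.19]{wKLR}. Its layer indexed by $\rho$ is built from $\Res_{\mu-\rho;\rho}L'$ and $\Res_{\rho;\nu-\mu-\rho}L''$. If this layer is non-zero, then both $\mu\pm\rho$ are prefixes of $L$, so $\rho=0$. Thus the restriction is $L'\boxtimes L''$. As in Theorem \ref{th:simples}, it follows that $L$ is the unique simple quotient of $L'\circ L''$, and that $\Res_{\mu;\nu-\mu}L=L'\boxtimes L''$ determines $L$.

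Consequently $[P_{L'}][P_{L''}]$ is $[P_L]$ plus a combination of classes $[P_{L_1}]$ with $\mu(L_1)>\mu$. Since $L$ fails to be steady exactly when $\theta(\mu(L))>0$, descending induction on $\mu(L)$ gives the other inclusion.
\end{proof}

We will combine this with a consequence of the PBW theorem. Let $\fl$ be a Lie algebra graded by weights, let $\fl_{\theta=0}$ be the sum of the weight spaces killed by $\theta$, and let $\theta(\nu)=0$. Writing $U(\fl)=U(\fl_{\theta>0})U(\fl_{\theta=0})U(\fl_{\theta<0})$, we find that
\begin{equation}\label{eq:PBW}
U(\fl)_\nu=U(\fl_{\theta=0})_\nu\oplus\sum_{\theta(\mu)>0}U(\fl)_\mu U(\fl)_{\nu-\mu}.
\end{equation}

\subsection{Positivity}

\begin{proposition}\label{prop:positive}
Suppose there are no null loops, and $0<v<1$. If the form on $\tK_\be|_v$ is positive definite for each $\be$ over $\nu$ with $N_\be\neq\tK_\be$, then so is the form on $K_\nu|_v$.

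For every weighting, the form on $K_\nu|_v$ is positive definite for all sufficiently small $v>0$.
\end{proposition}

\begin{proof}
For these $\be$, let $U_\be$ be the orthogonal complement of $N_\be|_v$. Let $u\in U_{\be(x)}$, and let $D$ be in the star of $x'$, where $\|x'\|\leq\|x\|$. By \eqref{eq:mackey},
\[([We_D],\ind u)=\sum_{w\in\fS_x\backslash\fS}v^{\deg b(wD,x*wD)}\,([R_xe_{x*wD}],u).\]
If $wx'\neq x$, then $[R_xe_{x*wD}]\in N_{\be(x)}$ by Lemma \ref{lem:descend}, and the term vanishes. So the sum is $0$ if $x'\notin\fS x$, and is $([R_xe_D],u)$ if $x'=x$. The classes $[R_{x'}e_D]$ span $\tK_{\be(x')}|_v$. Hence the bijection of Corollary \ref{cor:triangular} is an isometry from the orthogonal sum of the $U_\be$ to $K_\nu|_v$.

The canonical basis of $\tK_\be$ has Gram matrix congruent to the identity modulo $q$ \cite[14.2.3]{Lus}, so the hypothesis holds for small $v$. The case of null loops follows by Section \ref{sec:null}.
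\end{proof}

\subsection{Generators and relations}

A {\bf Borcherds datum} will mean a family of non-zero weights $\gamma_j\in\Z_{\geq0}[I]$, each repeated finitely often, with two properties: $\gamma_j\cdot\gamma_k\leq0$ for $j\neq k$, and $a_{jk}=2\gamma_j\cdot\gamma_k/\gamma_j\cdot\gamma_j$ is an integer when $\gamma_j\cdot\gamma_j>0$. The positive part $\fn$ of its Borcherds algebra is generated by elements $E_j$ of weight $\gamma_j$, with the Serre relations
\[(\ad E_j)^{1-a_{jk}}E_k=0\quad(\gamma_j\cdot\gamma_j>0,\ j\ne k),\qquad[E_j,E_k]=0\quad(\gamma_j\cdot\gamma_k=0).\]
The twisted bialgebra $U_q^+$ over $\Q(q)$ has primitive generators $E_j$, subject to the $q$-analogues of these relations. We need two known results.
\begin{itemize}
\item[(B1)] The algebra $U_q^+$ has the graded dimension of $U(\fn)$. It is the quotient of the free algebra on the $E_j$ by the radical of any bialgebra pairing for which the $E_j$ are orthogonal and $(E_j,E_j)\neq0$. See \cite{Kang,KT} and also \cite{SVdB}.
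\item[(B2)] Let $\fl=\bigoplus_{m\in\Z}\fl_m$ be a real graded Lie algebra with $\dim\fl_m<\infty$. Let $\omega$ be an involution which exchanges $\fl_m$ and $\fl_{-m}$ and is $-1$ on $\fl_0$. Suppose $\fl$ has an invariant symmetric form of degree $0$, preserved by $\omega$, such that $-(u,\omega u')$ is positive definite on $\fl_{>0}$. Then $\fl$ is a Borcherds algebra, and $\fl_{>0}$ has the Serre presentation on any orthonormal basis of homogeneous $\fl_0$-eigenvectors in the orthogonal complement of $[\fl_{>0},\fl_{>0}]$. Conversely, every Borcherds algebra has such an involution and form. See \cite{Bor}.
\end{itemize}

\begin{proposition}\label{prop:borcherds}
Let $\{E_j\}$ be an orthogonal basis of weight vectors in the space of primitive elements of $K\otimes\Q(q)$. Their weights form a Borcherds datum, and $K\otimes\Q(q)$ is the corresponding $U_q^+$, with these generators.
\end{proposition}

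\begin{proof}
Order $\Q(q)$ by making $q$ a positive infinitesimal. The form is positive definite by Proposition \ref{prop:positive}. The primitive elements are the orthogonal complement of the decomposable ones, so the $E_j$ generate.

For $j\neq k$, both $E_jE_k$ and $E_kE_j$ have square norm $\kappa=(E_j,E_j)(E_k,E_k)$, and their inner product is $q^{-\gamma_j\cdot\gamma_k}\kappa$. The Cauchy-Schwarz inequality gives $\gamma_j\cdot\gamma_k\leq0$. Each $\al_i$ occurs exactly once among the $\gamma_j$. Any other $\gamma_j$ pairs non-positively with all $\al_i$, and hence with itself. So $\gamma_j\cdot\gamma_j>0$ only if $\gamma_j=\al_i$ for a vertex without loops, and then $a_{jk}\in\Z$.

Finally, the form on $K\otimes\Q(q)$ is non-degenerate. So the kernel of the map to it from the free algebra is the radical of the induced pairing, and (B1) applies.
\end{proof}

\begin{definition}\label{def:tg}
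Let $\tg$ be the real Borcherds algebra with Cartan subalgebra $\R[I\times\R]$ and the following simple roots: each $\al=\al_{i,a}$, and when $\al\cdot\al=0$, also the multiples $m\al$ for all $m>1$ which are non-zero in $\Bbbk$.
\end{definition}

Without null loops, this is the derived Kac-Moody algebra of $\tG$, and the next result is due to Khovanov and Lauda. Versions with loops appear in \cite{KOP,KKT}.

\begin{proposition}\label{prop:unweighted}
There is an isomorphism of Hopf algebras $U(\tn)\cong\tK|_1$ commuting with translations.
\end{proposition}

\begin{proof}
Suppose $\be$ involves at least two vertices. Since the weighting is zero, any simple $\tR_\be$-module has a single vertex $\al$ as a prefix. We can choose $\theta$ with $\theta(\be)=0<\theta(\al)$. By Lemma \ref{lem:prefix}, the class of its cover is then decomposable. So $\tK$ is generated by the groups $\tK_{m\al}$.

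If $\al\cdot\al>0$, then $\tR_{m\al}$ is a nilHecke algebra. If $\al\cdot\al<0$, it is non-negatively graded with degree $0$ part $\Bbbk$. If $\al\cdot\al=0$, it is $\Bbbk[S_m]\ltimes\Bbbk[y_1,\dots,y_m]$. In this last case, $\bigoplus_mK^0(\Bbbk[S_m])\otimes\Q$ is the polynomial ring on the power sums $p_m$ with $m\neq0$ in $\Bbbk$, and these are primitive.

Thus, over the local ring $\Q[q]_{(q-1)}$, the algebra $\tK$ is generated by one primitive element for each simple root of $\tg$. We choose these compatibly with translations. They are the generators of Proposition \ref{prop:borcherds}, so they satisfy the quantum Serre relations. At $q=1$ we obtain a surjection $U(\tn)\to\tK|_1$, and the dimensions agree by (B1).
\end{proof}

\subsection{The classical limit}

The map $\ind$ does not respect products, but we can compute its effect on commutators.

\begin{lemma}\label{lem:commutator}
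The map $\ind\colon\tK|_1\to K|_1$ is a map of coalgebras. It satisfies $\ind\tau_a=\ind$ and
\[[\ind u,\ind u']=\sum_{a\in\R}\ind[u,\tau_au'].\]
\end{lemma}

\begin{proof}
For generic $z$, let $[x;z]$ be the class of the loading of $\tG$ with a point labeled $(i_k,x_k)$ at $z_k$. Then
\begin{equation}\label{eq:ind}
\ind[x;z]=[x+\ep z]\qquad\text{for small }\ep>0.
\end{equation}
If there are null loops, give them weight $\ep$ in $\Gamma$ and weight $1$ in $\tG$, enlarging both bialgebras as in Section \ref{sec:null}. The map $z\mapsto x+\ep z$ still matches the walls and operators of $\tG$ with those near $x$. So $\ind$ extends to the larger groups, and \eqref{eq:ind} still holds. In all cases the classes $[x;z]$ now span, by Corollary \ref{cor:triangular}, and it is enough to consider them. The first two claims follow from \eqref{eq:coproduct} and \eqref{eq:ind}.

Let $u=[x;z]$ and $u'=[x';z']$, and slide one loading past the other:
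\[\phi(a)=[x+\ep z,\;x'+a+\ep z'].\]
This is $\ind u\cdot\ind u'$ for $a\gg0$ and $\ind u'\cdot\ind u$ for $a\ll0$. Let $\Sigma$ be the finite set of $a$ for which $(x,x'+a)$ lies on a wall involving one strand from each loading. If $a\notin\Sigma$, then $u$ commutes with $\tau_au'$.

Take $T$ large and then $\ep$ small. The function $\phi$ is locally constant away from the intervals of radius $\ep T$ around the points of $\Sigma$. For $a\in\Sigma$, equations \eqref{eq:coproduct} and \eqref{eq:ind} give
\[\phi(a+\ep T)=\ind(u\cdot\tau_au'),\qquad\phi(a-\ep T)=\ind(\tau_au'\cdot u).\]
Adding up the jumps of $\phi$ proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Identify $\tK|_1$ with $U(\tn)$. If $\sigma(\be)\neq0$, then $N_\be=\tK_\be$. If $\sigma(\be)=0$, then $U(\tn_{\sigma=0})_\be$ is a complement to $N_\be|_1$, by Lemma \ref{lem:prefix} and \eqref{eq:PBW}. By Corollary \ref{cor:triangular} and Lemma \ref{lem:commutator},
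\[\ind\colon U(\tn_{\sigma=0})\to K|_1\]
is an isomorphism of coalgebras. Thus $K|_1$ is cocommutative, and $\ind$ maps $\tn_{\sigma=0}$ isomorphically to its primitive elements.

Each positive root has exactly one translate killed by $\sigma$, so $\tn_{\sigma=0}\to\fn^\vt$ is bijective. By Lemma \ref{lem:commutator}, the resulting bijection from $\fn^\vt$ to the primitive elements takes \eqref{eq:bracket} to the commutator. The Milnor-Moore theorem now gives $K|_1\cong U(\fn^\vt)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Let $\fg^\vt$ be the coinvariants of all of $\tg$. Give it the bracket \eqref{eq:bracket} and the form $(\bar u,\bar u')=\sum_a(u,\tau_au')$. The Jacobi identity and the invariance of the form follow by summing those of $\tg$ over translations of two arguments. The Chevalley involution $\omega$ descends to $\fg^\vt$.

Grade $\fg^\vt$ by height. Its degree $0$ part is $\R[I]$, with the form $\al_i\cdot\al_j$, and $[\bar u,\bar u']=(\bar u,\bar u')\al$ for elements of weights $\al$ and $-\al$. For the form $-(\bar u,\omega\bar u')$, the space $\fn^\vt$ is the orthogonal sum of the root spaces in $\tn_{\sigma=0}$. So this form is positive definite. By (B2), applied with a basis of $\Z[I]$-homogeneous vectors, $\fn^\vt$ is defined by a Borcherds datum in $\Z[I]$.

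Proposition \ref{prop:borcherds} gives a second datum. By (B1) and part (1), the two enveloping algebras have the same graded dimension. Suppose the data agree in all weights of height less than that of $\nu$. By the Serre presentation, the subalgebras generated in those weights have the same dimension in weight $\nu$. So the numbers of generators of weight $\nu$ agree as well. By induction, the two data are equal.
\end{proof}

\section{Steadied quotients}

\begin{proof}[Proof of Theorem \ref{B}]
Put $\theta(\mu)=\operatorname{Im}\big(c(\mu)\overline{c(\nu)}\big)$. The steadied quotient is defined by killing the loadings $\mathbf i\circ\mathbf j$ with $\theta(|\mathbf i|)>0$ \cite[\S 2.6]{wKLR}, so its simple modules are the $\theta$-steady ones. By Lemma \ref{lem:prefix},
\begin{equation}\label{eq:steadied}
K^0(W^\vt_\nu(c))=K_\nu\Big/\sum_{\theta(\mu)>0}K_\mu K_{\nu-\mu}.
\end{equation}
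At $q=1$ this is $U(\fn^\vt_{\theta=0})_\nu$, by Theorem \ref{A}(1) and \eqref{eq:PBW}. This proves the first claim.

Now let $\Gamma$ have no loops. The quiver $\Gamma_\la$ has a new vertex $0$ and $\al_i^\vee(\la)$ new edges $0\to i$. To make these homogeneous, we take $d_0=1$ and $Q_e=u-v^{d_i}$. This does not affect the reduced quotient, in which the dot $v$ on the unique $0$-labeled strand vanishes. That dot is central and of positive degree, so killing it does not change the Grothendieck group.

By \cite[3.1]{wKLR}, the sum $V$ of the Grothendieck groups at $q=1$ of the reduced steadied quotients is a $\fg$-module. The summand for $\nu+\al_0$ has weight $\la-\nu$, and $F_i$ acts by right multiplication by the class of $W_{\al_i}$. For the charge used there, the weights $\mu$ in \eqref{eq:steadied} are the non-zero ones which do not involve $\al_0$.

Let $\mathfrak m$ be the Lie algebra \eqref{eq:bracket} for $\Gamma_\la$, graded by the coefficient of $\al_0$. Then $\mathfrak m_0=\fn^\vt$, and the degree $1$ part of $U(\mathfrak m)$ is $U(\fn^\vt)\otimes\mathfrak m_1$. So \eqref{eq:steadied} identifies $V$ with $\mathfrak m_1$, and right multiplication with the right bracket.

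After translating, $\mathfrak m_1$ is the sum of the root spaces for the cover of $\Gamma_\la$ which involve $(0,0)$ once and no other lift of $0$. This is an integrable $\tg$-module, generated by the lowest weight vector $E_{0,0}$ of weight $-\tilde\la$. Hence it is irreducible \cite[10.4]{Kac}. Twisting by the Chevalley involution, we obtain $V\cong V(\tilde\la)$, with $F_i$ acting by $\sum_aF_{i,a}$.

The copies of $\mathfrak{sl}_2$ at the vertices $(i,a)$, for fixed $i$, commute with each other, and all but finitely many kill any given vector. So $\sum_aE_{i,a}$ and $\sum_aF_{i,a}$ are well defined and locally nilpotent on $V(\tilde\la)$. They satisfy the Chevalley relations of $\fg$, and this action is the restriction meant in the theorem. The two actions of $\fg$ have the same weight spaces and the same operators $F_i$. Each $\al_i$-string of weight spaces is finite dimensional, and there an $\mathfrak{sl}_2$-triple is determined by $H$ and $F$. So the operators $E_i$ agree too.
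\end{proof}

For a tensor product weighting, $\tG=\Gamma\times\R$ and $V(\tilde\la)=V(\la_1)\otimes\dots\otimes V(\la_\ell)$. For a cycle of non-zero total weight with generic weights on the new edges, $V(\tilde\la)$ is a tensor product of fundamental representations of $\mathfrak{sl}_\infty$, that is, a higher level Fock space.

\begin{remark}\label{rem:LR}
The simple root vectors of $\mathfrak m$ in $\mathfrak m_1$ form a basis of $\mathfrak m_1/[\fn^\vt,\mathfrak m_1]$. For a tensor product weighting, they thus count the irreducible summands of $V(\la_1)\otimes\dots\otimes V(\la_\ell)$.
\end{remark}

\section{Changing the weighting}\label{sec:derived}

\subsection{The bimodule}

Suppose $\vt$ and $\vt'$ have the same kernel on $H_1(\Gamma;\Z)$, and write $W'=W^{\vt'}_\nu$. Replacing $\vt_e$ by $(1-r)\vt_e+r\vt'_e$ in \eqref{eq:walls} gives an arrangement in $\R^n\times\R$. Its slices at $r=0$ and $r=1$ are the arrangements of $\vt$ and $\vt'$.

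\begin{lemma}\label{lem:slices}
A set of walls has a common point with $r=0$ if and only if it has one with $r=1$.
\end{lemma}

\begin{proof}
The equations form the edges of a graph on $\{1,\dots,n\}$. This graph maps to $\Gamma$, with the root walls contracted. The equations can be solved exactly when the weighting vanishes on the images of its cycles.
\end{proof}

In particular, distinct walls remain distinct in both slices. We regard the chambers of either slice as chambers of the large arrangement. Let $\WW$ be the algebra defined by the operators of Section \ref{sec:chambers} on all the chambers of the latter.

\begin{lemma}\label{lem:big}
Lemma \ref{lem:basis} holds for $\WW$.
\end{lemma}

\begin{proof}
The only new point is to compare the two galleries around a face of codimension $2$, from a chamber $C$ to its opposite $D$. If the face is transverse to the slices, this is a relation for a fixed weighting. Otherwise, all the walls through it involve the same two strands $k,l$. If none is a root wall, both galleries multiply by the same polynomial.

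In the remaining case, the face lies on the root wall and on the two walls of each of some loops. Call such a loop near if $x_k-x_l$ and $x_l-x_k$ lie on the same side of its weight on $C$, and far otherwise. Each gallery crosses both walls of a near loop on the same side of the root wall. So the galleries act by $mf\partial g$ and $mf'\partial g'$. Here $\partial=\pm\partial_{kl}$, the symmetric polynomial $m$ comes from the near loops, and $fg=f'g'$ comes from the far ones. Since $\partial g=g\partial+\partial(g)s_{kl}$, the difference is a polynomial times $ms_{kl}$. This is the operator $b(D,s_{kl}C)$, whose gallery crosses only the walls of the near loops, and so is shorter.
\end{proof}

It follows that $W=\mathbf e\WW\mathbf e$ and $W'=\mathbf e'\WW\mathbf e'$, where $\mathbf e$ and $\mathbf e'$ pick out the chambers of the two slices. The bimodule $B=\mathbf e\WW\mathbf e'$ is Webster's $B^{\vt,\vt'}$. If the weight of a loop changes sign, our convention is that a strand does not interact with its own ghost.

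\subsection{A cellular resolution}

Let $X$ be a cube $[-N,N]^n$ with $N\gg0$, divided into cells by its own faces and the walls of $\vt$. The stabilizer of a cell in $\fS$ fixes it pointwise, so we can orient the cells equivariantly. Write $[F':F]$ for the incidence numbers.

\begin{lemma}\label{lem:convex}
Let $\cH$ be a set of walls, and $z\in X$ a point on none of them. Let $J(F)$ be the set of walls in $\cH$ which strictly separate the cell $F$ from $z$, and put $J(\emptyset)=\emptyset$. The augmented cellular chain complex of $X$ remains exact after deleting all incidences with $J(F)\neq J(F')$.
\end{lemma}

\begin{proof}
The new complex is a direct sum of pieces indexed by $J\subset\cH$. The cells with $J(F)\subset J$ fill a convex polytope containing $z$, whose augmented complex is exact. That complex is filtered by the pieces indexed by the subsets of $J$. So each piece is exact, by induction on $J$.
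\end{proof}

For a cell $F$, define $e_F$, $R_F$ and $F*C$ using any point of $F$. If $F$ is a face of $F'$, then $R_{F'}\subset R_F$. Let $X^+$ be the part of $X$ in one closed Weyl chamber. Fix a chamber $C'$ of $\vt'$, and put
\[\cP_m=\bigoplus_{F\subset X^+,\ \dim F=m}We_F\otimes_{R_F}e_FBe_{C'}.\]
The natural maps, multiplied by incidence numbers, make this a complex of left $W$-modules. Multiplication gives an augmentation $\cP_0\to Be_{C'}$.

\begin{proposition}\label{prop:resolution}
The complex $\cP_\bullet$ is a resolution of $Be_{C'}$ by finitely generated projective modules. For every chamber $D_0'$ of $\vt'$, right multiplication gives a quasi-isomorphism $e_{C'}W'e_{D_0'}\to\Hom_W(\cP_\bullet,Be_{D_0'})$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:slices}, the walls through a point $(x,0)$ contain a common line transverse to the slice. So every chamber in the star of this point is a chamber of $\vt$, and the local algebra of $\WW$ there is $R_x$. By Lemma \ref{lem:big}, the proof of Lemma \ref{lem:local} applies with left and right exchanged. It gives
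\[e_FBe_{C'}=\bigoplus_{w\in\fS_F\backslash\fS}R_F\,b(F*wC',wC'),\]
with summands isomorphic to $R_Fe_{F*wC'}$. The pairs $(F,w)$ correspond bijectively to the cells $w^{-1}F$ of $X$. Thus $\cP_m$ is the direct sum, over all $m$-cells $F$ of $X$, of projective modules $We_{F*C'}$ with generators $g_F=e_{F*C'}\otimes b(F*C',C')$.

Filter $\cP_\bullet$ by length, giving $g_F$ length $\ell(F*C',C')$. Let $Z(F)$ be the set of walls strictly separating $F$ from $C'$. These are also the walls separating $F*C'$ from $C'$. If $F$ is a face of $F'$, then $Z(F)\subset Z(F')$, and the walls separating $F*C'$ from $F'*C'$ are those in $Z(F')\setminus Z(F)$. By Lemma \ref{lem:big}, the differential preserves the filtration, and on the associated graded it is
\begin{equation}\label{eq:grd}
g_{F'}\mapsto\sum_F[F':F]\,b(F'*C',F*C')\,g_F.
\end{equation}
All our filtrations are finite, so it is enough to prove exactness on the associated graded.

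First fix a chamber $D_0$ of $\vt$. The complex $e_{D_0}\gr\cP_\bullet$ has a left $S$-basis consisting of the $b(D,F*C')g_F$ with $D\in\fS D_0$. It splits according to $D$, together with its augmentation. Let $\cH$ be the set of walls which do {\em not} separate $D$ from $C'$. By Lemma \ref{lem:basis}(1), the term for $F$ in \eqref{eq:grd} survives exactly when
\begin{equation}\label{eq:survive}
Z(F)\cap\cH=Z(F')\cap\cH.
\end{equation}
The augmentation is non-zero at a vertex $F$ exactly when $Z(F)\cap\cH=\emptyset$. This is the complex of Lemma \ref{lem:convex} for a point $z\in D\cap X$, tensored with $S$. So it is exact.

Next, $\Hom_W(\cP_\bullet,Be_{D_0'})$ has a right $S$-basis consisting of the maps which send one generator $g_F$ to $b(F*C',D')$, with $D'\in\fS D_0'$, and the others to $0$. Filter it by giving such a map length $\ell(F*C',D')-\ell(F*C',C')$. The associated graded splits according to $D'$. This time, let $\cH$ be the set of walls which {\em do} separate $D'$ from $C'$. The product $b(F'*C',F*C')b(F*C',D')$ survives exactly when \eqref{eq:survive} holds. The element $b(C',D')$ of $W'$ gives the map $g_F\mapsto b(F*C',C')b(C',D')$ on vertices, and this product survives exactly when $Z(F)\cap\cH=\emptyset$.

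We thus have the dual of the complex of Lemma \ref{lem:convex}, provided some $z\in X$ lies on the same side as $C'$ of every wall in $\cH$. Choose $x\in C'$ and $x'\in D'$ in the slice $r=1$. Then $z=T(x-x')$ has this property for $T\gg0$. There are finitely many pairs of chambers, so a large cube contains all the points we need.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{prop:resolution}, the left module $B$ has a finite resolution by finitely generated projectives, $\Ext^{>0}_W(B,B)=0$, and $\End_W(B)^{\mathrm{op}}=W'$. The mirror image argument proves the same for $B$ as a right $W'$-module, with endomorphism algebra $W$. Applying $\Hom_{W'}(-,B)$ to its resolution gives a finite coresolution of $W$ by summands of finite sums of copies of $B$. So $B$ is a tilting module, and induces a derived equivalence \cite{Ric}.

For the second claim, choose an embedded cycle of non-zero weight, and let $\nu$ be the sum of its vertices. There are no root walls, so all crossings have positive degree, and simple modules correspond to chambers. By scaling, the chambers of the zero weighting give distinct chambers of $\vt$, each containing arbitrarily large balls. The walls of the edges of the cycle bound the product of a simplex with a line. Any chamber inside this region is an additional one.
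\end{proof}

\section{Hall algebras}

As in \cite[\S 4]{wKLR}, assume now that $\operatorname{char}\Bbbk=0$, that $c_e=c_{\bar e}=d_i=1$, and that $Q_e=u-v$. Fix a finite field $\F$ and put $v=|\F|^{-1/2}$. Let $E_\nu$ be the space of representations of $\Gamma$ over $\F$ of dimension $\nu$, and $G_\nu$ the group of changes of basis.

For $x$ in a chamber $C$, let $\chi_C(f)$ be the number of $x$-loaded flags $F_\bullet$ satisfying $f_e(F_a)\subset F_{a-\vt_e}$. Webster's map to the Hall algebra turns $q$ into a scalar, a square root of $|\F|^{\pm1}$. It sends $[We_C]$ to a non-zero multiple of $\chi_C$ \cite[4.19]{wKLR}.

\begin{lemma}\label{lem:green}
There are constants $\kappa_C>0$ such that
\[\frac1{|G_\nu|}\sum_{f\in E_\nu}\chi_C(f)\chi_D(f)=\kappa_C\kappa_D\,([We_C],[We_D])\big|_{q=v}.\]
\end{lemma}

\begin{proof}
Let $B_C\subset G_\nu$ be the stabilizer of the coordinate flag of $C$, and let $E_C$ be the space of representations compatible with this flag. The space $E_C$ is spanned by the matrix entries $(e,k,l)$ with $x_k-x_l\geq\vt_e$. Counting pairs of flags by relative position, we see that the left side is
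\[\sum_{w\in\fS}\frac{|E_C\cap E_{wD}|}{|B_C\cap B_{wD}|}.\]
Suppose $C$ and $wD$ are separated by $r$ root walls, and by the walls of $s$ triples $(e,k,l)$. Then
\[|E_C\cap E_{wD}|=v^{s-\dim E_C-\dim E_D},\qquad|B_C\cap B_{wD}|=v^{2r-2\dim B_C}(1-v^2)^n.\]
Since $\deg b(wD,C)=s-2r$, Lemma \ref{lem:basis}(2) gives the result, with $\kappa_C=v^{\dim B_C-\dim E_C}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(3)]
First suppose there are no null loops, and consider $\tG$ with the zero weighting. Its functions $\chi_C$ span the composition algebra over $\F$. By the theorem of Ringel and Green (see \cite{Gre} and \cite[\S 3]{Sch}), this algebra has the graded dimension of $U(\tn)$. By Lemma \ref{lem:green}, the form on each $\tK_\be|_v$ is therefore positive semi-definite of full rank, and so positive definite.

By Proposition \ref{prop:positive}, the form on $K_\nu|_v$ is positive definite as well. The classes $[We_C]$ span this space. Applying Lemma \ref{lem:green} to $(\Gamma,\vt)$, we see that the functions $\chi_C$ span a space whose dimension is the rank of $K_\nu$. They lie in the image of the specialization of $K_\nu$, so the map is injective.

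In general, let $\vt^-$ give each null loop a small negative weight. A loading whose points are further apart than this has the same compatible flags for $\vt$ and for $\vt^-$. So Webster's sheaves $Y_{\mathbf i}$ for $\vt$ are among those for $\vt^-$. By \cite[4.5]{wKLR}, the indecomposable projectives correspond to the simple summands of these sheaves. Thus $K^\vt_\nu$ is a direct summand of $K^{\vt^-}_\nu$, compatibly with Frobenius traces, and the first case applies.
\end{proof}

\end{document}
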